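# Diffuse neutrino flavour spectra as a probe of non-standard physics for arbitrary source spectra

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine what the flavour spectra of the diffuse high-energy neutrino flux can establish about non-standard propagation when the source spectra and flavour composition are unknown. The only astrophysical input is a one-sided condition on evolution, for example that the emissivity has not increased since redshift one. Given one measured, falling spectrum, we obtain the exact range of every linear flavour observable from a convergent recursion. For neutrino decay we solve the problem in closed form. The result is an optimal two-sided bound on the lifetime, whose ends differ by about a factor of three for an $E^{-2.5}$ spectrum and a small signal. No lifetime limit survives if the condition on evolution is dropped, or if only an arbitrarily narrow energy bin is used. We also treat Lorentz violation, pseudo-Dirac neutrinos and decoherence. The work is analytic, and no data are fitted.

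## I. Introduction

Neutrinos from cosmological sources travel far enough to reveal effects that no laboratory can reach, among them slow decay [1] and oscillation between pseudo-Dirac partners [2]. Bhattacharya, Choubey, Gandhi and Watanabe [3] showed that these effects, and Lorentz violation, can give the three flavours visibly different spectra. Their calculation used one model of active galactic nuclei. The sources of the flux observed since then remain largely unidentified, so one must ask which conclusions hold without such a model.

Later work has approached this question in two ways. The first maps the flavour ratios allowed at a single energy, with the source composition left free [4–6]. The second fits spectra and flavour together within chosen source models.

For decay, Ref. [7] discussed the effect of incomplete information. Valera *et al.* [8] disfavour $\tau/m\lesssim20$–$450$ s/eV and test this limit against alternative source models. Esteban *et al.* [9] bound neutrino loss through energy conservation and study the dependence on the assumed redshift distribution. Recent studies of pseudo-Dirac neutrinos [10] and Lorentz violation [11] adopt the star formation rate or benchmark fluxes.

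Comparing a list of models cannot show that the least favourable one is on the list. In this paper we optimise over all source spectra and compositions, allowed to vary with redshift, under a single inequality on the evolution. To our knowledge, these are the first multi-energy flavour bounds proved both valid and optimal over such a class.

The aim resembles that of halo-independent methods in dark matter detection [12]. The recursion is a continuous relative of dynamic programming for capacity scheduling and equipment replacement [13], and the closed form uses the classical renewal measure [14]. Our contribution is to identify this structure in the redshift integral and to derive the resulting bounds.

Section II gives the general result and Sec. III treats standard oscillations. Section IV solves the case of decay, and Sec. V discusses the mixing parameters. Sections VI–VIII cover the remaining scenarios.

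## II. The diffuse neutrino flux from an unknown population

### A. Sources and observables

Let $u=\ln E$ be the logarithm of the arrival energy, $t=\ln(1+z)$, and $v=u+t$ the logarithm of the emission energy. The flux of $\nu_\beta+\bar\nu_\beta$ per unit $u$ is

$$\phi_\beta(u)=\sum_\alpha\int_0^{t_m}dt\;n_\alpha(u+t,t)\,P_{\alpha\beta}(u,t),\qquad n_\alpha=\frac{q_\alpha}{4\pi H},\tag{1}$$

where

- $q_\alpha(v,t)\ge0$ is the number emitted per unit $v$, comoving volume and proper time,
- $H(t)$ is the Hubble rate of flat $\Lambda$CDM,
- $t_m$ is any finite upper limit on the source redshift,
- $\alpha$ labels the flavours produced or, if the composition is restricted, its extreme allowed values.

Fix $0<t_*\le t_m$ and a positive continuous function $k(t)$ with $k(0)=1$. We call a population *admissible* if it obeys the following condition.

**(E)** For each $\alpha$ and $v$, the ratio $n_\alpha(v,t)/k(t)$ is non-decreasing on $0\le t<t_*$. Emission at $t\ge t_*$, which we call *remote*, is unrestricted.

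For $k=H_0/H$, this says that the emissivity at each energy has not increased since the redshift $z_*=e^{t_*}-1$. Any mixture of non-evolving sources and sources tracing star formation [15] qualifies with $z_*=1$. The choice $k=(1+z)^{-3/2}$ gives a larger class, since $(1+z)^{3/2}/H$ increases with $z$. A more steeply falling $k$ admits negative evolution.

A non-decreasing function is a positive sum of steps. An admissible population therefore consists of remote emission and a positive superposition of *line sources*,

$$n_\alpha=\delta(v-v_0)\,k(t)\,\mathbf 1[t_0\le t<t_*].$$

We allow every such superposition, including idealised ones concentrated in energy or redshift.

Suppose that one *reference spectrum* $S$ is known and that we want the range of an observable $O$:

$$S(u)=\sum_\alpha\int dt\;n_\alpha(u+t,t)B_\alpha(u,t),\qquad O=\sum_\alpha\iint du\,dt\;n_\alpha(u+t,t)B_\alpha(u,t)\,c_\alpha(u,t).\tag{2}$$

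For example, the all-flavour spectrum has $B_\alpha=\sum_\beta P_{\alpha\beta}$. An event rate $O=\sum_\beta\int g_\beta\phi_\beta\,du$ has $c_\alpha=\sum_\beta g_\beta P_{\alpha\beta}/B_\alpha$. The weights $g_\beta(u)$ can include acceptance, resolution and absorption in the earth, and can have either sign.

We require $B_\alpha$ to be positive and continuous, and to satisfy one further condition.

**(H)** At fixed $v$, the product $k(t)B_\alpha(v-t,t)$ is non-increasing on $0\le t<t_*$.

We take $c_\alpha$ continuous in $t$, with $|c_\alpha(u,t)|\le M(u)$. Here $M$ is locally bounded, vanishes below a threshold $u_0$, and obeys $\int MS\,du<\infty$. Spectra are prescribed only for $u\ge u_0$.

### B. The exact range of an observable

Label a line source by $\ell=(\alpha,v,w)$, where $w=v-t_0$ is its highest arrival log-energy. Normalise its reference spectrum $\rho_\ell(u)$ so that $\rho_\ell(w)=1$. Its contribution to $O$ is

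$$C_\ell=\int\rho_\ell(u)\,c_\alpha(u,v-u)\,du.$$

By (H), $\rho_\ell$ rises monotonically from 0 to 1 as $u$ increases to $w$, and it vanishes above $w$. Hence there is a probability measure $\omega_\ell$ on $[v-t_*,w]$ such that

$$\mathbf 1[u\le w]=\rho_\ell(u)+\int\omega_\ell(dx)\,\mathbf 1[u\le x].\tag{3}$$

In words, a step spectrum equals one line source plus a positive sum of lower steps. This identity drives the argument.

Define $c_\infty(u)=\min_\alpha\min_{t_*\le t\le t_m}c_\alpha(u,t)$. Starting from $D_0(w)=\int_{-\infty}^wc_\infty\,du$, iterate

$$\begin{aligned}G_n(w)&=\min\Big\{D_n(w),\ \inf_{\ell=(\alpha,v,w)}\Big[C_\ell+\int D_n\,d\omega_\ell\Big]\Big\},\\ D_{n+1}(w)&=\inf_{x\le w}\Big[G_n(x)+\int_x^wc_\infty\,du\Big].\end{aligned}\tag{4}$$

**Result 1.** *The sequence $D_n$ decreases to a locally Lipschitz function $D$, independent of $S$. Every admissible population obeys*

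$$O\ge\int D'(u)\,S(u)\,du.\tag{5}$$

*If $S$ is finite at $u_0$, non-increasing and tends to zero, the right side is exactly the infimum of $O$ over admissible populations with that spectrum.*

*Proof.* Define $D(w)$ as the infimum of $O$ over admissible populations with $S=\mathbf 1[u\le w]$. It vanishes for $w\le u_0$. Step 4 identifies it with the limit of Eq. (4).

*Step 1: regularity.* Let $x<y$. A step ending at $x$ can be extended to $y$ with remote emission, so

$$D(y)\le D(x)+\int_x^yc_\infty\,du.\tag{6}$$

Conversely, take a population producing the step at $y$ and delete all neutrinos that arrive above $x$. This only raises $t_0$ for each line source, or removes the source, so (E) is preserved. Thus $D(x)\le D(y)+\int_x^yM\,du$. It follows that $|D'|\le M$ and $D'\le c_\infty$ almost everywhere.

*Step 2: superposition.* Write a non-increasing spectrum as $S(u)=\int\sigma(dw)\mathbf 1[u\le w]$, with $\sigma$ a finite positive measure. Divide $[u_0,\infty)$ into cells on each of which $\int M\,du\le\epsilon$. At the upper end of each cell choose a population within $\epsilon$ of the infimum.

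For $w$ inside the cell, truncate that population at $w$ as in Step 1. Its observable is at most $D(w)+3\epsilon$. Superposing with weight $\sigma$ reproduces $S$. Letting $\epsilon\to0$ gives

$$\inf O\le\int D\,d\sigma=\int D'S\,du.\tag{7}$$

*Step 3: the lower bound.* Apply Eq. (7) to the last term of Eq. (3) and add the line source. This gives

$$D(w)\le C_\ell+\int D\,d\omega_\ell.\tag{8}$$

Multiplying Eq. (3) by $D'$ and integrating gives $D(w)-\int D\,d\omega_\ell=\int\rho_\ell D'\,du$. Equation (8) is therefore Eq. (5) for a single line source.

Remote emission also obeys Eq. (5), because $c_\alpha\ge c_\infty\ge D'$. Summing over the population proves Eq. (5), and Eq. (7) shows that it is optimal.

This derivation of Eq. (5) works for any locally Lipschitz $\hat D$ that vanishes below $u_0$ and obeys Eqs. (6) and (8). Applied to a step spectrum, it gives $\hat D\le D$.

*Step 4: the recursion.* Equations (6) and (8) give $D\le D_{n+1}\le D_n$ by induction. We also claim that $|D_n(y)-D_n(x)|\le\int_x^yM\,du$. This holds for $D_0$, so assume it for $D_n$.

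Let $V_\ell$ be the first square bracket in Eq. (4). For $\ell=(\alpha,v,y)$, Eq. (3) gives $V_\ell=D_n(y)+\int\rho_\ell(c_\alpha-D_n')\,du$. Splitting the integral at $x<y$, with $\ell'=(\alpha,v,x)$,

$$V_\ell=[1-\rho_\ell(x)]D_n(x)+\rho_\ell(x)V_{\ell'}+\int_x^y\big[\rho_\ell c_\alpha+(1-\rho_\ell)D_n'\big]du\ \ge\ G_n(x)-\int_x^yM\,du.$$

The $V_{\ell'}$ term is absent if $\rho_\ell(x)=0$. The same lower bound holds for $D_n(y)$, and hence for $G_n(y)$. The second line of Eq. (4) preserves this inequality and enforces Eq. (6), which proves the claim for $D_{n+1}$.

The limit of $D_n$ is therefore locally Lipschitz and obeys Eqs. (6) and (8). By Step 3 it is at most $D$, so it equals $D$. ∎

Applying Result 1 to $-O$ gives the exact supremum. Several observables can also be treated together. At fixed $S$, the attainable vectors $(O_1,\dots,O_N)$ form a convex set. A vector lies in its closure if and only if Eq. (5) holds for every linear combination of the $O_j$. This is a necessary and sufficient test of a propagation model against any finite set of expected event rates.

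## III. Role of standard neutrino oscillations

Let $X_{\alpha i}=|U_{\alpha i}|^2$, so that standard oscillations give $P=XX^T$. Take $S$ to be the all-flavour spectrum. Then $c_\alpha$ does not depend on $t$, and $D'=\min_\alpha c_\alpha$. For standard propagation, Result 1 thus reduces to the single-energy test of Ref. [4], and combining energies cannot tighten the allowed set.

The levelling of spectral shapes illustrated in Ref. [3] also has an exact form. Suppose no $\nu_\tau$ is produced, and let $\mathcal R(u)$ be the $\nu_e/\nu_\mu$ flux ratio without oscillations. With $r_\beta=P_{\mu\beta}/P_{e\beta}$,

$$\left|\frac{d\ln(\phi_\beta/\phi_{\beta'})}{d\ln\mathcal R}\right|=\left|\frac{\mathcal R}{\mathcal R+r_\beta}-\frac{\mathcal R}{\mathcal R+r_{\beta'}}\right|\le\frac{|\sqrt{r_\beta}-\sqrt{r_{\beta'}}|}{\sqrt{r_\beta}+\sqrt{r_{\beta'}}},$$

with equality at $\mathcal R=\sqrt{r_\beta r_{\beta'}}$. This is a special case of Birkhoff's contraction bound [16]. For tribimaximal mixing, at most about 35% of any difference between the $\nu_e$ and $\nu_\mu$ spectral indices survives.

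## IV. Effect of neutrino decay

### A. Introduction to neutrino decay

A mass eigenstate that decays invisibly, with $\kappa=m/\tau$, survives with probability [17]

$$A(u,t)=e^{-\kappa L(t)/E},\qquad L(t)=\int_0^t\frac{e^{-t'}\,dt'}{H(t')}.\tag{9}$$

As in Ref. [3], we first take the lightest state $j$ to be stable and give the other two a common $\kappa$. Suitable combinations of the flavour spectra then take the form

$$S(u)=\int dt\;n(u+t,t),\qquad\Psi(u)=\int dt\;n(u+t,t)A(u,t),\tag{10}$$

with the *same* admissible $n$. There are two cases.

(a) *Arbitrary $\nu_e$ and $\nu_\mu$ source spectra.* If $\det X\ne0$, the mass-eigenstate fluxes are $\psi=X^{-1}\phi$. Solve $X_{\alpha j}=\sum_{i\ne j}\lambda_iX_{\alpha i}$ for $\alpha=e,\mu$, assuming this $2\times2$ system is non-singular. Then $S=\psi_j$ and $\Psi=\sum_{i\ne j}\lambda_i\psi_i$ obey Eq. (10), with $n=\sum_\alpha X_{\alpha j}n_\alpha$. The source composition has cancelled.

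(b) *Known composition.* Each $\phi_\beta$ is a fixed combination of $S$ and $\Psi$, so two independent flavour spectra suffice. For a $1:2:0$ source and tribimaximal mixing, the normal hierarchy gives

$$\phi_e=\frac{2S+\Psi}{9},\qquad\phi_\mu=\frac{S+5\Psi}{18}.\tag{11}$$

The inverted hierarchy gives $\phi_e=\Psi/3$ and $\phi_\mu=(S+\Psi)/6$.

### B. Effect of neutrino decay on the flavour fluxes

For a weight $g\ge0$ that vanishes below a threshold $E_0$, define the *deficit*

$$\Delta=\int g\,(S-\Psi)\,du.$$

This is an observable with $c(u,t)=g(u)[1-A(u,t)]$. We state its minimum for a general survival law.

**Result 2.** *Let $A(u,0)=1$, with $A$ continuously differentiable in $t$. Suppose that, for some real $b$:*

1. *$e^{bt}k(t)$ is non-increasing on $[0,t_*)$;*
2. *for each $t<t_*$, $e^{bu}\partial_tc(u,t)$ is non-negative and non-decreasing in $u$;*
3. *$c(u,t)\ge c(u,t_*)$ for $t>t_*$.*

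*Then every admissible population obeys*

$$\Delta\ge\int d(u)\,S(u)\,du,\tag{12}$$

*where $d\ge0$ is the source-independent weight constructed below. Equality holds for every population $n_*=Q(v)\,k(t)\,\mathbf 1[t<t_*]$. If $e^{-bu}S$ is non-increasing and tends to zero, such a population with $Q\ge0$ reproduces $S$.*

*Proof.* Replace $(S,n,k,c,d)$ by $(e^{-bu}S,\ e^{-b(v-t)}n,\ e^{bt}k,\ e^{bu}c,\ e^{bu}d)$. This preserves (E) and Eq. (12), so we may set $b=0$.

Put $k=0$ outside $[0,t_*)$. Then $\omega=-dk$ is a probability measure on $(0,t_*]$. Let $R=\sum_{j\ge0}\omega^{*j}$ be its renewal measure, which is locally finite [14]. Here $*$ denotes convolution. With $\Theta$ the unit step, $k=\Theta-\Theta*\omega$, and therefore

$$k*R=\Theta.\tag{13}$$

For $0<s<t_*$ define

$$k_s(t)=k(t)\mathbf 1[t>s],\qquad f_s(u)=\partial_tc(u,s),\qquad p_s=k_s*R,$$

$$d_s=p_s*df_s,\qquad d=\int_0^{t_*}d_s\,ds.\tag{14}$$

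By condition 2, $df_s$ is a positive measure. Equation (13) gives $0\le p_s\le\Theta$ and $k*p_s=k_s*\Theta$. Consequently, almost everywhere,

$$0\le d_s\le f_s,\qquad k*d_s=k_s*f_s.$$

The second relation says that, for every $v$,

$$\int_0^{t_*}k(t)\Big[f_s(v-t)\mathbf 1[t>s]-d_s(v-t)\Big]dt=0.$$

By the first relation, the bracket is non-positive for $t<s$ and non-negative for $t>s$. Its integral against $k$ over $[t_0,t_*]$ is therefore non-negative for every $t_0$. Integrating over $s$ gives

$$\int_{t_0}^{t_*}k(t)\big[c(v-t,t)-d(v-t)\big]dt\ge0,$$

with equality at $t_0=0$. This is Eq. (12) for a line source. For remote emission,

$$c(u,t)\ge c(u,t_*)=\int_0^{t_*}f_s(u)\,ds\ge d(u).$$

Summing over the population proves the inequality and the case of equality.

Finally, take line sources with $t_0=0$ at $v=w-r$, with weight $R(dr)$. By Eq. (13) they produce the step $\mathbf 1[u\le w]$. Superposing these steps with weight $-dS$ gives the required $Q\ge0$. ∎

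For $k=e^{-at}$ and $b=a$, we have $R=\sum_j\delta_{jt_*}$. Undoing the rescaling, the weight is

$$d(u)=\sum_{j\ge0}e^{-ajt_*}\left[\int_0^{t_*}\!ds\;e^{-as}\,(\partial_tc)(u-jt_*-s,\,s)-e^{-at_*}c\big(u-(j+1)t_*,\,t_*\big)\right].\tag{15}$$

The threshold makes the sum finite.

For decay,

$$e^{bu}\partial_tc=\kappa L'(t)\,g\,E^{b-1}e^{-\kappa L(t)/E}.$$

Conditions 2 and 3 thus hold for every $\kappa$ whenever $gE^{b-1}$ is non-decreasing. Two choices are useful.

- For $k=(1+z)^{-3/2}$, take $b=3/2$. Any non-decreasing $g$ is allowed, including a simple count above threshold.
- For $k=H_0/H$, take $b=3\Omega_m/2$ and $g=E^{1-b}\Theta(E-E_0)$. The least favourable population is then exactly the non-evolving one, cut off at $z_*$.

### C. The lifetime from the flux above threshold

Let $e^{-bu}S$ fall monotonically to zero, and let $\Delta_*(\kappa)$ be the right side of Eq. (12). Since $L\le L_m\equiv L(t_m)$,

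$$\boxed{\ \Delta_*(\kappa)\ \le\ \Delta\ \le\ \int g\,S\,\big(1-e^{-\kappa L_m/E}\big)\,du\ }\tag{16}$$

The lower end is attained by $n_*$, and the upper end by sources at $t_m$. Neither population depends on $\kappa$, so both ends increase strictly with $\kappa$.

A deficit $0<\Delta<\int gS\,du<\infty$ therefore confines $\kappa$ to an interval $[\kappa_-,\kappa_+]$. Every value in that interval is realised by a mixture of the two extremal populations. **No stronger conclusion follows from $S$ and $\Delta$.** An upper limit on $\Delta$ gives, in the same way, the optimal lower limit on the lifetime.

For an example, take $k=(1+z)^{-3/2}$, $z_*=1$ and $g=\Theta(E-E_0)$. Let the stable spectrum be $dN/dE\propto E^{-2.5}$. Then $Q$ is a power law, and in the extremal population $E$ and $t$ are independent. The variable $t$ has weight $e^{-3t}$ on $[0,\ln2]$, while $\langle E_0/E\rangle=3/5$ and $\langle E_0^2/E^2\rangle=3/7$.

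For $\Omega_m=0.3$, Simpson's rule applied by hand gives:

| $1/(1+z)$ | 0.9 | 0.8 | 0.7 | 0.6 | 0.5 | 0 |
|---|---|---|---|---|---|---|
| $H_0L$ | 0.0975 | 0.189 | 0.273 | 0.348 | 0.411 | 0.533 |

These values give $H_0\langle L\rangle\simeq0.179$ and $H_0^2\langle L^2\rangle\simeq0.0454$. Expanding Eq. (16) for a small deficit,

$$\frac{\kappa_+}{\kappa_-}\to\frac{L_m}{\langle L\rangle}<\frac{L(\infty)}{\langle L\rangle}\simeq3.0.\tag{17}$$

For a finite deficit, put $\hat\Delta=\Delta/\int gS\,du$, $Y=L/E$ and $\eta=\langle Y\rangle^2/\langle Y^2\rangle\simeq0.59$. The function $(1-e^{-y})/y$ is convex. Jensen's inequality with weight $Y$ therefore gives

$$\hat\Delta\ge\big\langle1-e^{-\kappa Y}\big\rangle\ge\eta\Big(1-e^{-\kappa\langle Y^2\rangle/\langle Y\rangle}\Big).$$

Concavity of $1-e^{-y}$ gives $\hat\Delta\le1-e^{-\kappa L_m\langle1/E\rangle}$. For $H_0=70$ km/s/Mpc and $\hat\Delta<\eta$, we obtain the slightly weakened but explicit bounds

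$$\frac{8.0\times10^3}{-\ln(1-\hat\Delta/0.59)}\ \lesssim\ \frac{\tau/m}{\rm s/eV}\,\frac{E_0}{10\ {\rm TeV}}\ \lesssim\ \frac{1.41\times10^4}{-\ln(1-\hat\Delta)}.\tag{18}$$

In the setting of Eq. (11), a hypothetical integrated $\nu_e/\nu_\mu$ ratio of 1.2 above 10 TeV means $\hat\Delta=0.3$. It would place $\tau/m$ between about $1.1\times10^4$ and $4.0\times10^4$ s/eV for every admissible population.

### D. Necessity of the assumptions

Some condition on evolution is unavoidable. Without (E), all sources can be placed at arbitrarily small redshift. They reproduce any $S$, with $\Delta\to0$ for every $\kappa$.

A finite range of energies is also unavoidable. Let $k$ and $S$ be non-increasing, and consider a bin $[u_0,u_0+\epsilon]$ with $\epsilon<t_*$. Line sources with $v=u_0+\epsilon$ and variable $t_0$ reproduce $S$ in the bin, because $S(u)/k(v-u)$ is non-increasing there. Their flux below the bin is at most $S$, so remote emission can supply the remainder.

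Every neutrino in the bin then comes from $t\le\epsilon$, so the fractional deficit in the bin is at most $\kappa\epsilon/(H_0E_0)$. This vanishes with $\epsilon$. Flavour ratios at a single energy can therefore reveal decay, but for arbitrary source spectra they cannot exclude any lifetime.

Partial violations of (E) are easy to include. Suppose that a fraction at most $f$ of $S$ at each energy comes from other sources, Galactic ones for instance. Their deficit is non-negative and $d\ge0$, so $\Delta\ge(1-f)\int d(u)S(u)\,du$.

## V. Effect of the mixing parameters and unequal lifetimes

The mixing angles and the CP phase enter Eq. (16) only through the construction of $S$ and $\Psi$. Their uncertainty is included by taking the union of the resulting intervals. In case (a), however, $X$ becomes singular at exact $\mu$–$\tau$ symmetry [18], and errors are amplified near that limit.

Result 1 needs no inversion. Take the observed all-flavour spectrum as the reference, so that

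$$B_\alpha(v-t,t)=\sum_iX_{\alpha i}\exp\!\big[-\kappa_iL(t)e^{t-v}\big].$$

This is non-increasing in $t$, so (H) holds for any non-increasing $k$. Equation (4) then gives the exact range of any flavour observable for three arbitrary lifetimes. It does so even if no state is stable or the sources emit $\nu_\tau$.

The energy injected into a given arrival window is also of the form (2), with $B_\alpha c_\alpha=4\pi E(1+z)$ inside the window. Result 1 gives its least possible value, which is the quantity needed for energy-budget arguments like that of Ref. [9].

## VI. Effect of Lorentz symmetry violation

Lorentz-violating mixing among active neutrinos conserves the all-flavour flux, so $B_\alpha=1$. The transition probabilities depend on redshift because the Hamiltonian changes along the path [11].

Result 1 applies with $c_\alpha=\sum_\beta g_\beta P_{\alpha\beta}(u,t)$. For a given Lorentz-violating Hamiltonian, it gives the exact range of quantities such as the $\nu_\tau$ rate without a source model. Here the answer is supplied by Eq. (4), and we have no closed form.

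## VII. Pseudo-Dirac neutrinos

Let one mass state be unsplit, and let the other two have a common splitting $\delta m^2$. Equation (10) holds with $A=\cos^2(\delta m^2L/4E)$ [2], and

$$e^{bu}\partial_tc=\frac{\delta m^2L'}{4}\,gE^{b-2}\left[E\sin\frac{\delta m^2L}{2E}\right].$$

Suppose $\delta m^2\le2\pi E_0/L_m$. This range includes all splittings below about $1.7\times10^{-19}\,{\rm eV}^2\,(E_0/10\ {\rm TeV})$. The bracket is then non-negative and non-decreasing in $E$, because $\sin y/y$ decreases on $[0,\pi]$. Also, $c$ increases with $t$ up to $t_m$.

Result 2 therefore holds whenever $gE^{b-2}$ is non-decreasing. Take the example of Sec. IV C with $g=E^{1/2}\Theta(E-E_0)$. Within the stated range, a small deficit fixes $\delta m^2$ to a factor $L_m/\langle L^2\rangle^{1/2}\lesssim2.5$. Larger splittings are covered by Result 1, with the unsplit state as the reference.

## VIII. Effect of decoherence during neutrino propagation

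In the one-parameter model used in Ref. [3], a damping rate $\Gamma_0E^\nu$ gives

$$P_{\alpha\beta}=\tfrac13+\big[(XX^T)_{\alpha\beta}-\tfrac13\big]A,\qquad A=\exp\left[-\Gamma_0E^\nu\int_0^t\frac{e^{\nu t'}dt'}{H(t')}\right].$$

The all-flavour spectrum $S$ is conserved, so Result 1 applies for every $\nu$.

Suppose the source composition is known and does not oscillate to $1:1:1$. Then $\phi_\beta-S/3$ is a known multiple of $\Psi$. For $\nu\le0$, $A$ is non-decreasing in $E$. Result 2 then gives the optimal limit on $\Gamma_0$ whenever $gE^{b+\nu}$ is non-decreasing.

## IX. Conclusions

Reference [3] showed, for one source model, that diffuse flavour spectra probe non-standard propagation. We have determined exactly how much of this sensitivity remains when the source spectra and composition are arbitrary and the evolution obeys only condition (E).

Result 1 gives the range of every linear observable. Result 2 identifies the least favourable population for decay and yields the optimal lifetime interval, Eq. (16). In our example, a small signal fixes the lifetime to a factor of about three.

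These statements concern expected fluxes and are not new experimental limits. An application must propagate the measurement errors on $S$ and $\Delta$. Visible decay, and a pseudo-Dirac splitting common to all three states, lie outside our treatment. For the cases covered, a search over source models can be replaced by inequalities linear in the measured flavour spectra.

## References

[1] J. F. Beacom *et al.*, Phys. Rev. Lett. **90**, 181301 (2003).

[2] J. F. Beacom *et al.*, Phys. Rev. Lett. **92**, 011101 (2004).

[3] A. Bhattacharya, S. Choubey, R. Gandhi and A. Watanabe, arXiv:1006.3082.

[4] M. Bustamante, J. F. Beacom and W. Winter, Phys. Rev. Lett. **115**, 161302 (2015).

[5] M. Ahlers, M. Bustamante and S. Mu, arXiv:1810.00893.

[6] N. Song *et al.*, JCAP **04** (2021) 054.

[7] M. Bustamante, J. F. Beacom and K. Murase, Phys. Rev. D **95**, 063013 (2017).

[8] V. B. Valera, D. F. G. Fiorillo, I. Esteban and M. Bustamante, arXiv:2405.14826.

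[9] I. Esteban, A. M. Gago, M. C. Gonzalez-Garcia and G. D. Zapata, arXiv:2605.13955.

[10] K. Carloni *et al.*, arXiv:2503.19960.

[11] S. R. Mir, C. A. Argüelles and V. Brdar, arXiv:2611.14624.

[12] P. J. Fox, J. Liu and N. Weiner, Phys. Rev. D **83**, 103514 (2011); F. Ferrer, A. Ibarra and S. Wild, JCAP **09** (2015) 052.

[13] A. F. Veinott and H. M. Wagner, Oper. Res. **10**, 518 (1962).

[14] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, Chs. VI and XI (Wiley, 1971).

[15] P. Madau and M. Dickinson, Annu. Rev. Astron. Astrophys. **52**, 415 (2014).

[16] G. Birkhoff, Trans. Amer. Math. Soc. **85**, 219 (1957).

[17] P. Baerwald, M. Bustamante and W. Winter, JCAP **10** (2012) 020.

[18] L. Fu, C. M. Ho and T. J. Weiler, Phys. Rev. D **91**, 053001 (2015).
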